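\documentclass[reqno,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\sfd}{\mathsf d}
\newcommand{\ttM}{\mathtt M}
\newcommand{\ttN}{\mathtt N}
\newcommand{\frm}{\mathfrak m}
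\newcommand{\FF}{\mathscr F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}}

\title{Totally convex functions on the space of spaces,\\ and a Brenier theorem for the Gromov--Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Monge problem for the quadratic Gromov--Wasserstein distance. We look for the spaces whose optimal couplings with \emph{every} other space are induced by maps.

We characterize these spaces by a condition on their two-sheeted covers, and we prove that they form a dense $G_\delta$ subset of the space of metric measure spaces. On a torus there is a sharp regularity threshold: the property holds for a generic gauge of class $C^1$ or little $C^{1,\alpha}$, $\alpha<1$, and fails for a generic gauge of class $C^2$.

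The method adapts total convexity and Lagrangian liftings, developed for laws of random measures, to a Hilbert space of symmetric kernels. It also gives a probability measure with full support on the space of metric measure spaces from which the Monge problem has a unique solution for every target law with finite second moment.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The hypothesis of Brenier's theorem \cite{Br} concerns only one of the two measures. If $\mu\in\cP_2(\R^n)$ gives no mass to d.c.~hypersurfaces, that is, to graphs of differences of convex functions, then its quadratic optimal coupling with any $\nu\in\cP_2(\R^n)$ is induced by a map. This follows from the convexity of the Kantorovich potentials and from Zaj\'i\v cek's description \cite{Za} of their singular sets. Gigli \cite{Gi} proved that the hypothesis is also necessary.

The Gromov--Wasserstein distance of M\'emoli \cite{Me} and Sturm \cite{St} compares measures living on different spaces. For two metric measure spaces $\cX=(X,f,\mu)$ and $\cY=(Y,g,\nu)$, with metrics $f$ and $g$, it is given by
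\begin{equation}\label{eq:GW}
\sfd^2(\cX,\cY):=\min_{\pi\in\Gamma(\mu,\nu)}\iint|f(x,x')-g(y,y')|^2\dd\pi(x,y)\dd\pi(x',y'),
\end{equation}
where $\Gamma(\mu,\nu)$ is the set of couplings of $\mu$ and $\nu$. The resulting metric space $\bX$ sits inside the complete space $\bY$ of \emph{gauged spaces}, where $f$ is any symmetric square integrable kernel.

\subsubsection*{The Monge problem in the space of spaces}
The question of when \eqref{eq:GW} is solved by a map is raised in \cite{St,MN1}. For atomless spaces the infimum over maps has the right value \cite{MN2}, so the issue is attainment. Sturm \cite{St} obtained optimal maps for squared Euclidean distances and rotationally invariant densities. Dumont, Lacombe and Vialard \cite{DLV}, following \cite{Va}, treated compactly supported Euclidean measures with an absolutely continuous source. They found an optimal map for scalar products and, for squared distances, an optimal plan carried by two graphs or by a graph and an antigraph. More recently, normalized linear maps between geodesic spheres were shown to be optimal \cite{Sph}.

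All these results restrict both spaces. To our knowledge, no metric measure space was known to have Brenier's property, namely that all its optimal couplings with all other spaces are induced by maps. We call such a space \emph{regular}. The main result of this paper is that
\begin{quote}\em
a generic metric measure space is regular.
\end{quote}

We start from an idea of Pinzi and Savar\'e \cite{PS}, found independently by Beiglb\"ock, Pammer and Schrott \cite{BPS}. The maximal correlation of two measures is convex along arbitrary couplings (\emph{totally convex}), so it becomes an ordinary convex function when measures are lifted to random variables. In our setting we write
\begin{equation}\label{eq:pairing}
\sfd^2(\cX,\cY)=\|f\|^2+\|g\|^2-2[\cX,\cY],\qquad
[\cX,\cY]:=\max_{\pi\in\Gamma(\mu,\nu)}\iint f(x,x')g(y,y')\dd\pi\dd\pi,
\end{equation}
and we regard $\bY$ as a quotient of a Hilbert space $\cH$ of kernels \cite{St,BMNN}. Although the integral in \eqref{eq:pairing} is quadratic in $\pi$, it is linear in $f$. Hence the pairing lifts to a convex function on $\cH$, and the optimality of a coupling says that $g$ lies in a normal cone at $f$.

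There is an obstacle with no counterpart in \cite{PS}. There, the regularity of a single measure is provided by the classical theorem. Here it has to be proved, and linearizing in $\pi$ cannot prove it: the part of $g$ which is orthogonal to the source in \emph{both} variables is invisible to the linearized problem. We detect this part by coupling the source with an auxiliary random sign. This leads to the following results.
\begin{enumerate}
\item A space is regular if and only if an explicit cone of variations of $f$ on $X\times\{-1,1\}$ contains certain kernels of rank one and two. For a metric measure space, this is also equivalent to the existence, for every gauged target, of one optimal coupling which is deterministic (Theorem \ref{thm:char}).
\item The regular spaces form a dense $G_\delta$ subset of $\bX$, and also of $\bY$ (Theorem \ref{thm:generic}). There are explicit compact examples, dense in $\bX$, which work simultaneously for all the $L^p$ versions of \eqref{eq:GW} with $1<p<\infty$ (Theorem \ref{thm:cantor}).
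\item On a torus, regularity is generic among gauges of class $C^1$ or little $C^{1,\alpha}$, and its failure is generic among gauges of class $C^2$. There are also regular metrics at arbitrarily small Lipschitz distance from the flat one (Theorem \ref{thm:torus}).
\end{enumerate}
These statements concern sources and hold for all targets. They do not decide which particular pairs of Euclidean or Riemannian spaces admit an optimal map.

\subsubsection*{Uniqueness, and laws of random spaces}
The set of optimal couplings for \eqref{eq:GW} need not be convex, so uniqueness does not follow from the Monge property. We obtain it from the differentiability of convex functions on $\cH$. The same argument solves the Monge problem one level higher, in $\cP_2(\bY)$ with cost $\sfd^2$. The corresponding problem for laws of random measures on a fixed space is studied in \cite{EP,PS,BPS,Pi}.

Following \cite{PS}, we call a law $\ttM\in\cP_2(\bY)$ \emph{super-regular} if it is the image of a probability measure $\frm$ on $\cH$ such that
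\begin{enumerate}
\item[(R1)] $\frm$-almost every kernel defines a regular space;
\item[(R2)] every convex Lipschitz function on $\cH$ is Gateaux differentiable $\frm$-almost everywhere.
\end{enumerate}
From such a law there is a unique optimal plan to any $\ttN\in\cP_2(\bY)$, and it is induced by a map. Almost every space is joined to its image by an optimal map which is unique up to the symmetries of the image (Theorem \ref{thm:monge}). We construct a Gaussian-generated super-regular law with full support in $\bY$, and a super-regular law of compact metric measure spaces with full support in $\bX$ (Theorem \ref{thm:laws}).

\subsubsection*{Plan of the paper}
Section \ref{sec:prel} collects notation and preliminary facts, and Section \ref{sec:convex} the convex analysis. Regular spaces are studied in Section \ref{sec:regular}, and laws of random spaces in Section \ref{sec:laws}. Section \ref{sec:examples} contains the examples.

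\section{Notation and preliminary results}\label{sec:prel}
We list the symbols which recur most often.
\begin{center}\small
\begin{tabular}{ll}
$\cK(\mu)$ & symmetric kernels in $L^2(\mu\otimes\mu)$, with norm $\|\cdot\|$ and scalar product $\la\cdot,\cdot\ra$;\\
$u\otimes v$ & the kernel $(x,x')\mapsto u(x)v(x')$;\\
$f^U$ & the pull-back $(\omega,\omega')\mapsto f(U(\omega),U(\omega'))$;\\
$\E_U$ & conditional expectation of a kernel given $(U(\omega),U(\omega'))$;\\
$\bX\subset\bY$ & metric measure spaces and gauged spaces, \ref{subsec:gauged};\\
$(Q,\lambda)$ & the Cantor set $\{-1,1\}^{\mathbb N}$ with the uniform product measure;\\
$\cH,\ \iota$ & the space $\cK(\lambda)$ and the quotient map $\cH\to\bY$, \ref{subsec:gauged};\\
$\check X,\ C(f)$ & the two-sheeted cover and the cone of variations, \ref{subsec:covers}.
\end{tabular}
\end{center}
All probability spaces are standard Borel, and we enlarge them when an additional random variable is needed. We also write $\la\cdot,\cdot\ra$ for the integral of any integrable product of two kernels.

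\subsection{Gauged spaces and their Lagrangian representation}\label{subsec:gauged}
A \emph{gauged space} is a triple $\cX=(X,f,\mu)$, where $(X,\mu)$ is a probability space and $f\in\cK(\mu)$. We set $\|\cX\|:=\|f\|$. It is a \emph{metric measure space} if $f$ is a complete separable metric generating the Borel structure.

We represent a coupling of $\cX$ and $\cY=(Y,g,\nu)$ by random variables $(U,V)$ with laws $\mu,\nu$ on a probability space $(\Omega,\bP)$. Thus
\[
\sfd(\cX,\cY)=\min_{(U,V)}\|f^U-g^V\|,\qquad [\cX,\cY]=\max_{(U,V)}\la f^U,g^V\ra ,
\]
and the two problems have the same optimizers. We obtain $\bY$ by identifying gauged spaces at distance zero, and $\bX\subset\bY$ consists of the classes of metric measure spaces. For $F\in\cH$ let $\iota(F)$ be the class of $(Q,F,\lambda)$. We use the following facts from \cite[Sections 1, 2 and 5]{St}; see also \cite{Ja,BMNN}.

\begin{theorem}\label{thm:sturm}\
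\begin{enumerate}
\item Optimal couplings exist, and $(\bY,\sfd)$ is a complete separable metric space.
\item The map $\iota$ is surjective and $\sfd(\iota(F),\iota(G))=\inf_\tau\|F-G^\tau\|$, where $\tau$ runs over the measure preserving isomorphisms of $(Q,\lambda)$. In particular $\iota$ is continuous and open.
\item The topology of $\bX$ is Polish, and finite spaces are dense in $\bX$.
\end{enumerate}
\end{theorem}

\subsection{Deterministic couplings}
\begin{definition}[Deterministic couplings and reduced spaces]
A coupling $(U,V)$ of $\cX$ and $\cY$ is \emph{deterministic} if $g^V=\E_Ug^V$, that is, if $g^V=h^U$ for some kernel $h$ on $X$. The space $\cY$ is \emph{reduced} if $y\mapsto g(y,\cdot)\in L^1(\nu)$ is injective on a Borel set of full measure.
\end{definition}
Every metric measure space is reduced. Indeed, if $y,y'\in\operatorname{supp}\nu$ and $g(y,\cdot)=g(y',\cdot)$ almost everywhere, then this identity holds on $\operatorname{supp}\nu$ by continuity, and so $y=y'$. An \emph{automorphism} of $\cY$ is a measure preserving map $\sigma:Y\to Y$, invertible up to null sets, with $g^\sigma=g$.

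\begin{lemma}\label{le:maps}
Let $\cY$ be reduced; it is enough here that $g$ be integrable.
\begin{enumerate}
\item A coupling $(U,V)$ is deterministic if and only if $V=T(U)$ a.s.~for a Borel map $T:X\to Y$.
\item If $V_1,V_2$ have law $\nu$ and $g^{V_1}=g^{V_2}$, then $V_2=\sigma(V_1)$ a.s.~for an automorphism $\sigma$ of $\cY$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $g^V=h^U$. The Borel map $J:y\mapsto g(y,V(\cdot))\in L^1(\bP)$ is injective on a Borel set of full measure. By the Lusin--Souslin theorem, this restriction has a Borel left inverse. Fubini's theorem gives $J(V(\omega))=h(U(\omega),U(\cdot))$ for a.e.~$\omega$, so $V$ is a Borel function of $U$. The converse is clear. For Claim 2, apply Claim 1 to $(V_1,V_2)$ and to $(V_2,V_1)$.
\end{proof}

A \emph{bias} for $U$ is a random variable $b$ with $|b|\le1$ and $\E[b\,|\,U]=0$.

\begin{lemma}\label{le:test}
Let $G\in L^1(\bP\otimes\bP)$ be symmetric. Suppose that
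\begin{equation}\label{eq:test}
\la G,b\otimes b\ra=0,\qquad \la G,a(U)\otimes b\ra=0
\end{equation}
for every bias $b$ and every bounded Borel function $a$. Then $G=\E_UG$.
\end{lemma}
\begin{proof}
Write a bounded random variable as $u=a(U)+cb$, where $a(U)=\E[u\,|\,U]$, $c\in\R$ and $b$ is a bias. By \eqref{eq:test},
\[
\la G,u\otimes u\ra=\la G,a(U)\otimes a(U)\ra=\la\E_UG,u\otimes u\ra .
\]
By polarization, $G-\E_UG$ has zero integral on every rectangle.
\end{proof}

\section{Totally convex functionals}\label{sec:convex}
The next definition and proposition transfer to kernels the point of view of \cite[Section 3]{PS}.

\begin{definition}[Total convexity]
A function $\phi:\bY\to\R\cup\{+\infty\}$ is \emph{totally convex} if its lifting $\hat\phi:=\phi\circ\iota$ is convex on $\cH$.
\end{definition}
This means that $\phi$ is convex along $t\mapsto(\Omega,(1-t)f^U+tg^V,\bP)$ for every coupling $(U,V)$, optimal or not.

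Let $U$ have law $\lambda$ and let $V$ have law $\nu$. The \emph{barycentric projection} of $(U,V)$ is the kernel $B\in\cH$ with $B^U=\E_Ug^V$. Let $K(\cY)$ be the set of all these kernels. Since $\la F^U,g^V\ra=\la F,B\ra$, we have
\begin{equation}\label{eq:support}
[\iota(F),\cY]=\max_{B\in K(\cY)}\la F,B\ra,\qquad\text{and}\qquad \|B\|\le\|\cY\|\quad\text{for all }B\in K(\cY).
\end{equation}

\begin{proposition}[Potentials and their subgradients]\label{prop:potential}
Let $\psi:\bY\to\R\cup\{+\infty\}$ and $R>0$. Suppose that
\begin{equation}\label{eq:phiR}
\phi_R(\cX):=\sup\big\{[\cX,\cY]-\psi(\cY):\|\cY\|\le R\big\}
\end{equation}
is finite at some point.
\begin{enumerate}
\item $\phi_R$ is totally convex and $\hat\phi_R$ is $R$-Lipschitz.
\item Suppose that the supremum defining $\phi_R(\iota(F))$ is attained at $\cY$. Let $(U,V)$ be an optimal coupling of $(Q,F,\lambda)$ and $\cY$. Then its barycentric projection $B$ belongs to $\partial\hat\phi_R(F)$.
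\item If moreover $(U,V)$ is deterministic, then $g^V=B^U$ and $\cY=\iota(B)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:support}, $\hat\phi_R$ is a supremum of $R$-Lipschitz affine functions. This gives Claim 1. In Claim 2 we have $[\iota(F),\cY]=\la F,B\ra$, so that for every $F'\in\cH$
\[
\hat\phi_R(F')\ge\la F',B\ra-\psi(\cY)=\hat\phi_R(F)+\la F'-F,B\ra .
\]
Claim 3 follows from the definitions.
\end{proof}

\section{Regular spaces and Brenier's theorem}\label{sec:regular}
\begin{definition}[Regular spaces]
A gauged space $\cX$ is \emph{regular} if every optimal coupling of $\cX$ with every gauged space is deterministic. In this case we also call its gauge regular.
\end{definition}

\begin{lemma}\label{le:invariance}
Regularity depends only on the class of $\cX$ in $\bY$.
\end{lemma}
\begin{proof}
Two spaces at distance zero have a common pull-back, given by an optimal coupling. So it suffices to compare $\cX_0=(X_0,f_0,\mu_0)$ with $\cX=(X,f_0^\varphi,\mu)$, where $\varphi_\sharp\mu=\mu_0$. A coupling $(U,V)$ is optimal for $\cX$ if and only if $(\varphi(U),V)$ is optimal for $\cX_0$. Hence $\cX$ is regular if $\cX_0$ is.

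Conversely, let $\cX$ be regular and let $(U_0,V)$ be optimal for $\cX_0$. Choose $U$ with law $\mu$ such that $\varphi(U)=U_0$ and $U$ is conditionally independent of $V$ given $U_0$. Then $g^V=\E_Ug^V=\E_{U_0}g^V$.
\end{proof}

\subsection{Two-sheeted covers and the cone of variations}\label{subsec:covers}
Let $\check X:=X\times\{-1,1\}$, and let $\check\mu$ be the product of $\mu$ and the uniform measure on the signs. We denote by $\check f$ the kernel $f$ regarded as a kernel on $\check X$.

A \emph{rearrangement} is a Borel family $\kappa=(\kappa_z)_{z\in\check X}$ of probability measures on $X$ such that $\int\kappa_z\dd\check\mu(z)=\mu$. By Jensen's inequality it defines a linear contraction from $\cK(\mu)$ to $\cK(\check\mu)$,
\[
\kappa f(z,z'):=\iint f(x,x')\dd\kappa_z(x)\dd\kappa_{z'}(x').
\]
The \emph{cone of variations} of $f$ is
\begin{equation}\label{eq:cone}
C(f):=\text{the closed convex cone in $\cK(\check\mu)$ generated by all the kernels }\kappa f-\check f .
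\end{equation}
Being closed and convex, it is weakly closed. At a pair of points $(x,s),(x',s')\in\check X$ we define the \emph{test kernels}
\[
\theta_*:=ss',\qquad \theta_a:=a(x)s'+a(x')s\quad\text{for }a\in L^2(\mu).
\]

These kernels are related to Lemma \ref{le:test} as follows. Let $U$ have law $\mu$ and let $b$ be a bias for $U$. Enlarge $\Omega$ by a random sign $S$ with $\bP(S=\pm1\,|\,\omega)=(1\pm b(\omega))/2$. We call $S$ a \emph{sign with bias $b$}. Then $(U,S)$ has law $\check\mu$. For a symmetric kernel $G$ on the original space $\Omega$ we have, whenever the products are integrable,
\begin{equation}\label{eq:sign}
\la G,\theta_*^{(U,S)}\ra=\la G,b\otimes b\ra,\qquad
\la G,\theta_a^{(U,S)}\ra=2\la G,a(U)\otimes b\ra .
\end{equation}

\begin{theorem}[Characterization of regular spaces]\label{thm:char}
Let $\cX=(X,f,\mu)$ be a gauged space and let $\cA\subset L^2(\mu)$ have dense linear span. The following properties are equivalent.
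\begin{enumerate}
\item $\cX$ is regular.
\item If $G\in\cK(\check\mu)$ and the projection $\check X\to X$ gives an optimal coupling of $\cX$ and $(\check X,G,\check\mu)$, then $G$ does not depend on the signs.
\item $C(f)$ contains $\pm\theta_*$ and $\pm\theta_a$ for every $a\in\cA$.
\end{enumerate}
If $\cX$ is reduced, they are also equivalent to the following one.
\begin{enumerate}\setcounter{enumi}{3}
\item For every gauged space $\cY$, at least one optimal coupling of $\cX$ and $\cY$ is deterministic.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications 1$\Rightarrow$2 and 1$\Rightarrow$4 are immediate.

\step{2$\Rightarrow$3.} By disintegration, the couplings of $\mu$ and $\check\mu$ correspond to the rearrangements. The coupling associated with $\kappa$ has correlation $\la\kappa f,G\ra$. Therefore the projection is optimal if and only if
\begin{equation}\label{eq:polar}
\la G,\kappa f-\check f\ra\le0\quad\text{for every rearrangement }\kappa,
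\end{equation}
that is, if and only if $G$ belongs to the polar cone of $C(f)$. By property 2, every such $G$ is orthogonal to the test kernels. The bipolar theorem gives property 3.

\step{3$\Rightarrow$1.} Let $(U,V)$ be optimal and set $G:=g^V$. Fix a bias $b$ for $U$ and a sign $S$ with bias $b$. Given a rearrangement $\kappa$, let $\tilde U$ have conditional law $\kappa_{(U,S)}$ given $(\omega,S)$. Then $\tilde U$ has law $\mu$, and the optimality of $(U,V)$ yields
\[
\la G,(\kappa f-\check f)^{(U,S)}\ra=\la g^V,f^{\tilde U}\ra-\la g^V,f^U\ra\le0 .
\]
The pull-back by $(U,S)$ is a linear isometry, so $\la G,\theta^{(U,S)}\ra\le0$ for all $\theta\in C(f)$. Property 3 and \eqref{eq:sign} give \eqref{eq:test} for $a\in\cA$, and then for all $a\in L^2(\mu)$ by density. By Lemma \ref{le:test} the coupling is deterministic.

\step{4$\Rightarrow$1.} We pass to a midpoint, as is done for measures in \cite{Gi,PS}. Let $(U,V)$ be optimal, and set $F:=f^U$, $G:=g^V$, $H:=(F+G)/2$. Apply property 4 to the target $(\Omega,H,\bP)$. After enlarging $\Omega$, we obtain $\tilde U$ with law $\mu$ such that $H=\E_{\tilde U}H$ and $\tilde F:=f^{\tilde U}$ satisfies $\|\tilde F-H\|\le\|F-H\|$. Since $(U,V)$ is optimal,
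\[
\|F-G\|\le\|\tilde F-G\|\le\|\tilde F-H\|+\|H-G\|\le\|F-G\| .
\]
Equality holds throughout, so $\tilde F-H=H-G$, which means $\tilde F=F$. By Lemma \ref{le:maps}, $\tilde U$ is a function of $U$. Hence $H=\E_UH$, and the same holds for $G=2H-F$.
\end{proof}

\subsection{The generic case}
For laws on iterated Wasserstein spaces, transport regularity is shown to be a $G_\delta$ condition in \cite{BPS}. In our setting the corresponding fact follows from \eqref{eq:cone}.

\begin{corollary}\label{cor:Gdelta}
For every probability space $(X,\mu)$, the regular gauges form a $G_\delta$ subset of $\cK(\mu)$.
\end{corollary}
\begin{proof}
Take $\cA$ countable. For a kernel $\theta\in\cK(\check\mu)$ and $j\ge1$, let $O_{\theta,j}$ be the set of those $f$ for which there are finitely many numbers $c_i\ge0$ and rearrangements $\kappa_i$ with
\[
\Big\|\sum_ic_i(\kappa_if-\check f)-\theta\Big\|<1/j .
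\]
The maps $f\mapsto\kappa_if-\check f$ are continuous, so $O_{\theta,j}$ is open. By Theorem \ref{thm:char}, the set of regular gauges is the intersection of the sets $O_{\theta,j}$ with $j\ge1$ and $\theta\in\{\pm\theta_*\}\cup\{\pm\theta_a:a\in\cA\}$.
\end{proof}

The density in the next statement comes from the examples of Section \ref{sec:examples}, whose proofs do not use it.

\begin{theorem}[Brenier's theorem for the Gromov--Wasserstein distance]\label{thm:generic}
The regular spaces form a dense $G_\delta$ subset of $\bY$, and the regular metric measure spaces form a dense $G_\delta$ subset of $\bX$.

If $\cX$ is regular and $\cY$ is any metric measure space, every minimizer of \eqref{eq:GW} has the form $(\mathrm{Id},T)_\sharp\mu$ for a Borel map $T:X\to Y$. If both are regular metric measure spaces, $T$ is invertible up to null sets.
\end{theorem}
\begin{proof}
Let $\bY^r$ be the set of regular classes. By Lemma \ref{le:invariance} and Corollary \ref{cor:Gdelta}, $\iota^{-1}(\bY^r)$ is a $G_\delta$ subset of $\cH$, hence a Polish space. The restriction of the open map $\iota$ to this full preimage is a continuous open surjection onto $\bY^r$.

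By Sierpi\'nski's theorem, a separable metrizable space which is a continuous open image of a Polish space is Polish \cite[Theorem 8.19]{Ke}. A Polish subspace of a metric space is a $G_\delta$ \cite[Theorem 3.11]{Ke}. So $\bY^r$ is a $G_\delta$ in $\bY$, and $\bY^r\cap\bX$ is a $G_\delta$ in $\bX$.

These sets are dense because they carry the two laws of Theorem \ref{thm:laws}. The remaining assertions follow from Lemma \ref{le:maps}.
\end{proof}

\section{The Monge problem for laws of random spaces}\label{sec:laws}
For $\ttM,\ttN\in\cP_2(\bY)$ we consider the problem
\begin{equation}\label{eq:outer}
\min\Big\{\int\sfd^2(\cX,\cY)\dd\Pi(\cX,\cY):\Pi\in\Gamma(\ttM,\ttN)\Big\}.
\end{equation}

\begin{definition}[Super-regular laws]
A law $\ttM\in\cP_2(\bY)$ is \emph{super-regular} if $\ttM=\iota_\sharp\frm$ for a Borel probability measure $\frm$ on $\cH$ satisfying {\rm(R1)} and {\rm(R2)}.
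\end{definition}

\begin{remark}\upshape
By \cite{Za}, condition (R2) holds whenever $\frm$ vanishes on the d.c.~hypersurfaces of $\cH$. If $\ttM$ is super-regular, so is every $\varrho\,\ttM\in\cP_2(\bY)$: replace $\frm$ by $(\varrho\circ\iota)\frm$.
\end{remark}

\begin{theorem}[Solution of the Monge problem]\label{thm:monge}
Let $\ttM=\iota_\sharp\frm$ be super-regular and let $\ttN\in\cP_2(\bY)$.
\begin{enumerate}
\item Problem \eqref{eq:outer} has a unique solution. It is induced by a Borel map $\FF:\bY\to\bY$.
\item There are totally convex Lipschitz functions $\phi_R$, indexed by the large integers $R$, such that for $\frm$-a.e.~$F$ and all sufficiently large $R$
\begin{equation}\label{eq:gradient}
\FF(\iota(F))=\iota\big(\nabla\hat\phi_R(F)\big),\qquad
\sfd\big(\iota(F),\FF(\iota(F))\big)=\|F-\nabla\hat\phi_R(F)\| .
\end{equation}
\item For $\ttM$-a.e.~$\cX$ the following holds. If $\cY$ is a reduced representative of $\FF(\cX)$, every optimal coupling of $\cX$ and $\cY$ is induced by a map, and any two optimal maps differ by an automorphism of $\cY$.
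\end{enumerate}
\end{theorem}
\begin{proof}
\step{Claims 1 and 2.} Let $\Pi$ be an optimal plan. Its support $\Sigma$ is $\sfd^2$-cyclically monotone, and so it is contained in the superdifferential of a $\sfd^2$-concave function; see \cite[Chapter 5]{Vi}. In view of \eqref{eq:pairing}, there are $\phi,\psi:\bY\to\R\cup\{+\infty\}$ with
\[
\phi(\cX)+\psi(\cY)\ge[\cX,\cY]\quad\text{on }\bY\times\bY,\qquad\text{with equality on }\Sigma .
\]
Define $\phi_R$ by \eqref{eq:phiR}. Then $\phi_R\le\phi$. If $(\cX,\cY)\in\Sigma$ and $\|\cY\|\le R$, the supremum defining $\phi_R(\cX)$ is finite and attained at $\cY$. So Proposition \ref{prop:potential} applies for all integers $R\ge R_0$, for some $R_0$.

By (R1) and (R2) there is a Borel set $E\subset\cH$ of full $\frm$-measure which consists of regular kernels at which all these functions $\hat\phi_R$ are Gateaux differentiable. Let $F\in E$, $(\iota(F),\cY)\in\Sigma$ and $R\ge\max(R_0,\|\cY\|)$. Proposition \ref{prop:potential} shows that every optimal coupling $(U,V)$ of $(Q,F,\lambda)$ and $\cY$ satisfies
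\begin{equation}\label{eq:key}
g^V=\big(\nabla\hat\phi_R(F)\big)^U,\qquad\text{and that}\qquad \cY=\iota\big(\nabla\hat\phi_R(F)\big).
\end{equation}
Given two such spaces $\cY$, we can use the same $R$ for both. Hence $\Sigma$ has at most one point above each element of $\iota(E)$. The set $\iota(E)$ is analytic and has full $\ttM$-measure, so $\Pi$ is induced by a Borel map $\FF$. Formula \eqref{eq:gradient} follows from \eqref{eq:key}.

The average of two optimal plans is optimal, and is therefore induced by a map. So the two plans coincide.

\step{Claim 3.} For $\ttM$-a.e.~$\cX=(X,f,\mu)$ we have $(\cX,\FF(\cX))\in\Sigma$ and $\cX=\iota(F)$ for some $F\in E$. Optimal couplings are induced by maps, by Lemmas \ref{le:invariance} and \ref{le:maps}. Let $T_1,T_2:X\to Y$ be optimal maps. Choose $U$ with law $\lambda$ and $U_0$ with law $\mu$ such that $F^U=f^{U_0}$. Both couplings $(U,T_i(U_0))$ are optimal, so \eqref{eq:key} gives $g^{T_1(U_0)}=g^{T_2(U_0)}$. We conclude by Claim 2 of Lemma \ref{le:maps}.
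\end{proof}

Taking $\ttN=\delta_\cY$ gives the uniqueness part of Brenier's theorem.
\begin{corollary}
Let $\ttM$ be super-regular and let $\cY\in\bX$. For $\ttM$-a.e.~$\cX$, the optimal map from $\cX$ to $\cY$ is unique up to automorphisms of $\cY$.
\end{corollary}

\section{Examples of regular spaces and super-regular laws}\label{sec:examples}
Our examples are lacunary series. At the scale of one term, a rearrangement replaces a rapidly oscillating function by the sign $s$. The earlier terms barely change under this operation, and the later terms are too small to matter.

\subsection{Lacunary metrics on the Cantor set}
Let $r_k(x):=x_k$ be the $k$-th digit of $x\in Q$. Let $\mathcal W$ be the Walsh basis of $L^2(\lambda)$, consisting of the finite products of distinct digits, including the constant $1$. Random Walsh series are also among the examples of \cite{PS}.

A \emph{type} is a triple $(\epsilon,u,v)$ with $\epsilon=\pm1$ and $u,v\in\mathcal W\cup\{*\}$. Fix a sequence of types $(\epsilon_k,u_k,v_k)_{k\ge1}$ in which every type occurs infinitely often, and in which the Walsh functions of the $k$-th type involve only digits of index less than $k$. Such a sequence exists because there are countably many types and $(1,*,*)$ is always allowed.

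Let $\rho_k(x,x')$ be $0$ if the first $k$ digits of $x$ and $x'$ agree, and $1$ otherwise. Reading the symbol $*$ in the $k$-th type as $r_k$, we set
\begin{equation}\label{eq:ek}
h_k:=\frac{\epsilon_k}2(u_k\otimes v_k+v_k\otimes u_k),\qquad e_k:=(3+h_k)\rho_k .
\end{equation}

\begin{lemma}\label{le:ek}
Each $e_k$ is a continuous pseudometric on $Q$ with $0\le e_k\le4$. The linear span of the $e_k$ is dense in $\cH$.
\end{lemma}
\begin{proof}
The kernel $e_k$ depends only on the first $k$ digits. It vanishes on equal words of length $k$ and takes values in $[2,4]$ on distinct words, so it satisfies the triangle inequality.

For $u,v\in\mathcal W$, along the indices of type $(\epsilon,u,v)$ the kernels $e_k$ converge in $\cH$ to $3+\frac\epsilon2(u\otimes v+v\otimes u)$. Subtracting the limits for the two values of $\epsilon$, we see that the closed span contains $u\otimes v+v\otimes u$. These kernels span a dense subspace.
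\end{proof}

\begin{theorem}[Explicit regular spaces]\label{thm:cantor}
Let $f_0\in\cH$ depend on finitely many digits, and let $(t_k)$ be real numbers such that
\begin{equation}\label{eq:lacunary}
\sum_{j>k}|t_j|=o(|t_k|),\qquad\text{and every type occurs for infinitely many $k$ with $t_k>0$.}
\end{equation}
Set $f:=f_0+\sum_kt_ke_k$.
\begin{enumerate}
\item The space $(Q,f,\lambda)$ is regular.
\item If $f_0$ is a pseudometric and all $t_k$ are positive, then $f$ is a metric inducing the product topology of $Q$.
\item Let $1<p<\infty$ and let $g\in L^p(\nu\otimes\nu)$ be symmetric. Then every coupling minimizing $\|f^U-g^V\|_{L^p}$ is deterministic.
\end{enumerate}
\end{theorem}
\begin{proof}
\step{Claim 1.} Let $\kappa_k$ be the rearrangement which sends $(x,s)$ to the point obtained from $x$ by replacing its $k$-th digit by $s$. We consider large indices $k$ with $t_k>0$, and set
\[
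Z_k:=t_k^{-1}(\kappa_kf-\check f)\in C(f).
\]
The kernels $f_0$ and $e_j$, $j<k$, do not involve the $k$-th digit, so they do not contribute to $Z_k$. The terms with $j>k$ contribute $o(1)$ uniformly, by \eqref{eq:lacunary}. In particular $Z_k$ is bounded in $L^\infty$.

On the set where $\rho_{k-1}=1$, whose complement has measure $2^{1-k}$, we have $\rho_k=1$ both before and after the replacement. Hence
\[
Z_k-(\kappa_kh_k-\check h_k)\to0\quad\text{in }L^2 .
\]
Along the type $(\epsilon,*,*)$ we have $\kappa_kh_k=\epsilon\theta_*$. Along the type $(\epsilon,a,*)$ with $a\in\mathcal W$ we have $\kappa_kh_k=\frac\epsilon2\theta_a$. In both cases $h_k\rightharpoonup0$, because $r_k\rightharpoonup0$. Therefore
\begin{equation}\label{eq:limits}
\pm\theta_*\ \text{ and }\ \pm\tfrac12\theta_a,\ a\in\mathcal W,\quad\text{are weak limits of subsequences of }(Z_k).
\end{equation}
Since $C(f)$ is weakly closed, Theorem \ref{thm:char} applies.

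\step{Claim 2.} The series converges uniformly, so $f$ is a continuous pseudometric. It is positive off the diagonal. Since $Q$ is compact, $f$ induces its topology.

\step{Claim 3.} Let $(U,V)$ be a minimizer, and set $A:=g^V-f^U$ and $G:=|A|^{p-1}\operatorname{sign}A\in L^1$. Let $S$ be a sign with bias $b$ for $U$, and let $U_k$ be $U$ with its $k$-th digit replaced by $S$. Then $U_k$ has law $\lambda$ and $f^{U_k}=f^U+t_kZ_k^{(U,S)}$. By minimality and the Fr\'echet differentiability of $\|\cdot\|_{L^p}^p$,
\[
0\le\|A-t_kZ_k^{(U,S)}\|_{L^p}^p-\|A\|_{L^p}^p=-p\,t_k\la G,Z_k^{(U,S)}\ra+o(t_k).
\]
As $Z_k$ is bounded in $L^\infty$, the limits \eqref{eq:limits} also hold in the weak$^*$ sense. Dividing by $t_k$ and using \eqref{eq:sign}, we obtain \eqref{eq:test} for all $a\in\mathcal W$.

The functional $a\mapsto\la G,a(U)\otimes b\ra$ is represented by an element of $L^1(\lambda)$ with vanishing Walsh coefficients. So \eqref{eq:test} holds for every bounded $a$, and Lemma \ref{le:test} gives $G=\E_UG$. Since $t\mapsto|t|^{p-1}\operatorname{sign}t$ is a homeomorphism of $\R$, the kernels $A$ and $g^V$ are also functions of $(U(\omega),U(\omega'))$.
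\end{proof}

\subsection{Super-regular laws with full support}
\begin{theorem}\label{thm:laws}\
\begin{enumerate}
\item There is a nondegenerate centered Gaussian measure $\mathfrak g$ on $\cH$ such that $\iota_\sharp\mathfrak g$ is super-regular. This law has full support in $\bY$.
\item There is a super-regular law which is concentrated on compact metric measure spaces and charges every nonempty open subset of $\bX$.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider the law $\frm$ of $f=f_0+\sum_kt_ke_k$, where the $t_k$ are independent, have atomless laws and are almost surely absolutely summable. We first check (R2), by the Fubini argument of Aronszajn \cite{Ar}.

Let $\Phi:\cH\to\R$ be convex and Lipschitz, and fix $k$. Given the other coefficients, $\Phi(f)$ is a convex function of $t_k$, so it is differentiable outside a countable set. Thus, almost surely, $\Phi$ has a two-sided derivative at $f$ in each direction $e_k$. Any two elements of $\partial\Phi(f)$ then have the same scalar product with every $e_k$, and they coincide by Lemma \ref{le:ek}. Hence $\Phi$ is Gateaux differentiable at $f$.

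\step{Claim 1.} Take $f_0=0$ and $t_k=2^{-k^2}\xi_k$, with independent standard Gaussian variables $\xi_k$. The law $\mathfrak g$ of $f$ is a centered Gaussian measure. It is nondegenerate by Lemma \ref{le:ek}, so it has full support.

By the Borel--Cantelli lemmas, almost surely $k^{-2}\le|\xi_k|\le k$ for all large $k$, and every type occurs infinitely often with $\xi_k>0$. This gives \eqref{eq:lacunary}, and (R1) follows from Theorem \ref{thm:cantor}.

\step{Claim 2.} Let $\mathcal D$ be the countable set of pseudometrics on $Q$ which take rational values and depend on finitely many digits. A finite metric measure space can be approximated by spaces with dyadic masses and rational distances. So $\iota(\mathcal D)$ is dense in $\bX$ by Theorem \ref{thm:sturm}.

For $f_0\in\mathcal D$ and $N\ge1$, let $\frm_{f_0,N}$ be the law of
\[
f=f_0+\frac1N\sum_k2^{-k^2}\xi_ke_k,\qquad \xi_k\text{ independent and uniform on }[1,2].
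\]
By Theorem \ref{thm:cantor}, every such $f$ is a regular compact metric, and $\|f-f_0\|\le8/N$. Let $\frm$ be a convex combination of all the measures $\frm_{f_0,N}$, with positive weights chosen so that its second moment is finite. Then $\iota_\sharp\frm$ has the required properties.
\end{proof}

\subsection{The regularity threshold on a torus}
Let $X=\T^n=\R^n/\mathbb Z^n$, with the Lebesgue measure $\mu$ and the flat distance $d$. For $0\le\alpha<1$, let $\mathcal B^\alpha$ be the closure of the smooth symmetric kernels in $C^{1,\alpha}(\T^n\times\T^n)$, where $C^{1,0}=C^1$.

\begin{theorem}[Sharp regularity threshold]\label{thm:torus}\
\begin{enumerate}
\item For every $\alpha\in[0,1)$, the regular gauges form a dense $G_\delta$ subset of $\mathcal B^\alpha$.
\item For every $\delta\in(0,1)$ there is a regular metric $f$ on $\T^n$ with $(1-\delta)d\le f\le(1+\delta)d$.
\item For every integer $\ell\ge2$, the symmetric kernels of class $C^\ell$ contain an open dense set of gauges with the following property: for some gauged target, no optimal coupling is deterministic.
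\end{enumerate}
\end{theorem}

We need rearrangements which create no first order error on smooth kernels. Set
\[
N_k:=2^{k!},\qquad c_k(x):=\cos(2\pi N_kx_1),\qquad w_k(t):=N_k(1-N_k|t|)_+ .
\]
Let $\kappa_k$ send $(x,s)$ to the law of $x+(W,0,\dots,0)$, where $W$ has density
\[
t\mapsto w_k(t)\big(1+s\cos(2\pi N_k(x_1+t))\big).
\]
The Fourier transform of $w_k$ is $\xi\mapsto\big(\frac{\sin(\pi\xi/N_k)}{\pi\xi/N_k}\big)^2$, which has double zeros at $N_k$ and $2N_k$. It follows that the above function is a probability density and that, for every $(x,s)$,
\begin{equation}\label{eq:martingale}
|W|\le N_k^{-1},\qquad \E[W]=0,\qquad \E\big[\cos(2\pi N_k(x_1+W))\big]=s/2 .
\end{equation}
The average of the densities over $s$ is $w_k$, so $\kappa_k$ is a rearrangement. From now on $C$ denotes constants independent of $k$. Taylor's formula and \eqref{eq:martingale} give
\begin{equation}\label{eq:taylor}
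\|\kappa_kh-\check h\|_\infty\le CN_k^{-2}\|h\|_{C^2}\qquad\text{for every }h\in C^2(\T^n\times\T^n).
\end{equation}

Let $\cA$ be a countable set of smooth functions with $\|a\|_{C^2}\le1$ whose span is dense in $L^2(\mu)$. Fix a sequence of pairs $(\epsilon_k,u_k)\in\{\pm1\}\times(\cA\cup\{*\})$ in which every pair occurs infinitely often. Fix also a smooth function $\chi:\R\to[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Reading $*$ as $c_k$, we set for $k\ge5$
\[
h_k:=\frac{\epsilon_k}2(u_k\otimes c_k+c_k\otimes u_k),\qquad \chi_k:=\chi(k\,d),\qquad q_k:=\chi_kh_k .
\]
The kernels $q_k$ are smooth and vanish where $d\le1/k$. They satisfy $\|q_k\|_{C^j}\le CN_k^j$ for $j=0,1,2$.

\begin{lemma}\label{le:series}
Let $\beta\in(1,2]$ and let $f_0\in\cK(\mu)$ satisfy $\|\kappa_kf_0-\check f_0\|=O(N_k^{-\beta})$. Set $t_k:=N_k^{-\beta}\log N_k$. Then $f:=f_0+\sum_{k\ge k_0}t_kq_k$ is regular for every $k_0\ge5$.
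\end{lemma}
\begin{proof}
We estimate the contributions to $\kappa_kf-\check f$ in $L^2$. That of $f_0$ is $o(t_k)$ by assumption, and that of the terms with $j>k$ is at most $C\sum_{j>k}t_j=o(t_k)$. By \eqref{eq:taylor}, the terms with $j<k$ contribute at most
\[
C\sum_{j<k}t_jN_j^2N_k^{-2}\le CN_k^{-\beta}\sum_{j<k}j!=o(t_k).
\]
Moreover $\kappa_kq_k=\check\chi_k\,\kappa_kh_k+O(k/N_k)$ uniformly, and $\chi_k\to1$ boundedly almost everywhere. Since $c_k\rightharpoonup0$, we also have $q_k\rightharpoonup0$. Altogether,
\[
t_k^{-1}(\kappa_kf-\check f)-\kappa_kh_k\rightharpoonup0 .
\]
By \eqref{eq:martingale}, $\kappa_kh_k=\frac\epsilon4\theta_*$ along the pair $(\epsilon,*)$, and $\kappa_kh_k\to\frac\epsilon4\theta_a$ along the pair $(\epsilon,a)$. We conclude by Theorem \ref{thm:char}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
\step{Claim 1.} The set is a $G_\delta$ by Corollary \ref{cor:Gdelta}, since $\mathcal B^\alpha$ embeds continuously in $\cK(\mu)$. If $f_0$ is smooth, Lemma \ref{le:series} applies with $\beta=2$, by \eqref{eq:taylor}. Interpolation gives $\|t_kq_k\|_{C^{1,\alpha}}\le CN_k^{\alpha-1}\log N_k$, which is summable. So $f\in\mathcal B^\alpha$, and $f\to f_0$ in $\mathcal B^\alpha$ as $k_0\to\infty$.

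\step{Claim 2.} Take $0<\eta\le1/(2\sqrt n)$ and $f_0:=d-\eta d^2$. As a function of $z=x-x'$, this kernel is Lipschitz and is smooth outside $\Lambda:=\{0\}\cup\bigcup_i\{z_i=1/2\}$. Its second derivatives are bounded by $C/\operatorname{dist}(z,\Lambda)$. By \eqref{eq:martingale},
\[
|\kappa_kf_0-\check f_0|\le C\min\big\{N_k^{-1},\,N_k^{-2}/\operatorname{dist}(z,\Lambda)\big\}.
\]
The set $\{\operatorname{dist}(\cdot,\Lambda)\le t\}$ has measure at most $Ct$, so the $L^2$ norm of the left-hand side is $O(N_k^{-3/2})$. Let $f$ be the regular gauge given by Lemma \ref{le:series} with $\beta=3/2$.

We check the triangle inequality. Given $x,y,z\in\T^n$, put $d_1:=d(x,y)$ and $d_2:=d(y,z)$. The function $t\mapsto t-\eta t^2$ is increasing on $[0,\sqrt n]$, and $d_1+d_2\le\sqrt n$. Hence
\[
f_0(x,y)+f_0(y,z)-f_0(x,z)\ge2\eta\,d_1d_2 .
\]
The kernel $P_k:=t_kq_k$ is $L_k$-Lipschitz in each variable, with $L_k\le CN_k^{-1/2}\log N_k$. We claim that
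\[
|P_k(x,z)-P_k(x,y)-P_k(y,z)|\le4kL_k\,d_1d_2 .
\]
If $d_1,d_2\le1/(2k)$, all three terms vanish. Otherwise we may assume by symmetry that $d_1>1/(2k)$. Since $P_k(y,y)=0$, the left-hand side is at most $2L_kd_2\le4kL_kd_1d_2$.

Choose $k_0$ so large that $\sum_{k\ge k_0}4kL_k\le2\eta$. Then $f$ satisfies the triangle inequality, and $|f-d|\le C\eta\,d$. It remains to take $\eta$ small.

\step{Claim 3.} Let $f$ be of class $C^2$ and suppose that, for some $c>0$,
\begin{equation}\label{eq:embedding}
\|f(x,\cdot)-f(y,\cdot)\|_{L^2(\mu)}\ge c\,d(x,y)\qquad\text{for all }x,y\in\T^n.
\end{equation}
There is also $L>0$ with
\[
|f(x,y)-f(x',y)-f(x,y')+f(x',y')|\le L\,d(x,x')\,d(y,y').
\]
We show that $G:=\check f+\gamma\theta_*$, with $\gamma:=c^2/(2L)$, satisfies \eqref{eq:polar}.

Fix a rearrangement $\kappa$. Let $U$ have law $\mu$, let $U_\pm$ have conditional laws $\kappa_{(U,\pm1)}$ given $U$, and let $S$ be a uniform sign independent of $(U,U_+,U_-)$. Set
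\[
\tilde U:=U_S,\qquad D:=f^{\tilde U}-f^U,\qquad \Delta:=\E[d^2(U_+,U_-)].
\]
The variable $\tilde U$ has law $\mu$, so $\la f^U,D\ra=-\frac12\|D\|^2$. We denote an independent copy by a prime. Averaging over $S$ and using \eqref{eq:embedding}, we get
\[
\|D\|^2=\frac12\sum_\pm\E\big|f(U_\pm,\tilde U')-f(U,U')\big|^2
\ge\frac14\E\big|f(U_+,\tilde U')-f(U_-,\tilde U')\big|^2\ge\frac{c^2}4\Delta .
\]
Averaging over $S$ and $S'$, we get
\[
\la S\otimes S,D\ra=\frac14\E\big[f(U_+,U_+')-f(U_-,U_+')-f(U_+,U_-')+f(U_-,U_-')\big]\le\frac L4\Delta .
\]
Therefore
\[
\la G,\kappa f-\check f\ra=\la f^U,D\ra+\gamma\la S\otimes S,D\ra\le\Big(-\frac{c^2}8+\frac{\gamma L}4\Big)\Delta=0 .
\]
Thus property 2 of Theorem \ref{thm:char} fails. The space is reduced by \eqref{eq:embedding}, so property 4 fails as well.

Finally, the set of gauges satisfying \eqref{eq:embedding} for some $c>0$ is open for the $C^1$ norm. To prove that it is dense in $C^\ell$, let $f_0$ be a symmetric trigonometric polynomial of degree less than $m$ in each coordinate, and set
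\[
e(x,x'):=\sum_{i=1}^n\sum_{j\in\{m,m+1\}}\cos\big(2\pi j(x_i-x_i')\big).
\]
By orthogonality, for $f=f_0+te$ the square of the left-hand side of \eqref{eq:embedding} is at least
\[
t^2\sum_{i=1}^n\sum_{j\in\{m,m+1\}}\big(1-\cos(2\pi j(x_i-y_i))\big).
\]
Since $m$ and $m+1$ are coprime, this sum vanishes only for $x=y$, where it has a nondegenerate minimum. So $f_0+te$ satisfies \eqref{eq:embedding} for every $t>0$.
\end{proof}

\end{document}
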